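\documentclass[pra,twocolumn,amsmath,amsfonts]{revtex4}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\jx}{\langle x\rangle}
\begin{document}

\title{Exact selection rule for vortex transmutation in interacting Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using spectral and analyticity methods we determine the charge left on the axis when a vortex of charge $l$ is exposed to a static potential with $N$-fold symmetry. Symmetry fixes this charge only modulo $N$. For the full Gross-Pitaevskii evolution we give explicit conditions under which it is the residue of least modulus at almost every time. For a ring of Gaussian beams this holds at every nonzero intensity and every repulsive coupling, except at isolated times. We also find the exact law by which satellite vortices are emitted, and prove that weakly interacting condensates end up with a single vortex in any fixed region when their symmetry sector has one bound state.
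\end{abstract}

\maketitle

\section{Introduction}

A quantized vortex stores an integer, the number of turns made by the phase of a wave around one of its zeros \cite{NB}. This topological charge is a basic observable in singular optics and in superfluids. In Bose-Einstein condensates, phase imprinting produces charges two and four \cite{Lean}, and one would like to convert them into others.

Discrete symmetry offers a simple method. If the potential is invariant under rotations by $2\pi/N$, angular momentum survives modulo $N$ as an angular pseudo-momentum. On this basis Ferrando \emph{et al.} \cite{Trans} proposed that a charge $l$ is transmuted into the charge $m$ given by
\begin{equation}\label{rule}
l-m\in N\mathbb{Z},\qquad |m|\le N/2 .
\end{equation}
P\'erez-Garc\'{\i}a, Garc\'{\i}a-March and Ferrando \cite{PGF} made this rule into a control scheme for condensates, based on a ring of Gaussian beams. They displayed three simulations without interactions and reported that interactions hardly change the outcome.

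For the actual charge, however, symmetry gives the congruence in (\ref{rule}) but not the inequality. For instance, a hexagonal potential also has threefold symmetry, yet it does not convert $l=2$ into $-1$. Whether the rule holds is a dynamical question.

Later work has treated this question in part. The cores of stationary vortices were analyzed in Ref.~\cite{Stat}. Zacar\'es \emph{et al.} \cite{Zac} found numerically that the excess charge leaves the axis in clusters of unit vortices, and described them by a truncated angular expansion. Trajectories were computed analytically for linear evolution after a symmetry-breaking impulse \cite{Comm,FG}, and observed in optics \cite{Novoa}. We know of no proof of (\ref{rule}) for the nonlinear evolution, or for a potential that remains switched on.

In this paper we prove the rule in that setting. We give three sufficient conditions on the potential, none of which requires weak beams or weak interactions (Theorem~\ref{main}). For the beams of Ref.~\cite{PGF} no nonzero intensity and no repulsive coupling is exceptional (Theorem~\ref{ring}). We also obtain the number and asymptotic positions of the emitted vortices, which do not depend on the interaction (Theorem~\ref{birth}). Under further spectral and weak-coupling assumptions, only the central vortex remains at long times (Theorem~\ref{late}).

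Section~\ref{theory} develops the theory for short, arbitrary and long times. Section~\ref{app} applies it to the ring of beams (Sec.~\ref{conf}), to charge erasing (Sec.~\ref{erase}) and to charge inversion (Sec.~\ref{inv}). Section~\ref{con} discusses its limits.

\section{Theory}
\label{theory}

We consider the planar Gross-Pitaevskii equation
\begin{gather}
i\partial_t\psi=H\psi+g|\psi|^2\psi,\label{GP}\\
H=H_0+\lambda V,\qquad H_0=-\tfrac12\Delta+\tfrac12\omega^2r^2,\nonumber
\end{gather}
with $g\ge0$, $\omega\ge0$ and real intensity $\lambda$. The potential $V$ is real, smooth, bounded together with all its derivatives, and invariant under rotations by $2\pi/N$. We write $z=x+iy=re^{i\theta}$, $\bar\partial=\partial/\partial\bar z$ and $V=\sum_nV_n(r)e^{in\theta}$. The input is
\begin{equation}\label{input}
\psi_0=z^lf(r),\qquad l\ge1,
\end{equation}
where $f$ is a radial Schwartz function without zeros and $f(0)=1$. Negative $l$ follows by reflection.

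The solution is global and smooth \cite{Carles}. By uniqueness it stays in the \emph{sector} of functions with $u(e^{2\pi i/N}z)=e^{2\pi il/N}u(z)$. Its \emph{on-axis charge} is its winding number on arbitrarily small circles around the origin.

Let $p\in\{0,\dots,N-1\}$ be the residue of $l$ modulo $N$. Put $m=p$ if $p\le N/2$ and $m=p-N$ otherwise. Let $Z=z^m$ for $m\ge0$ and $Z=\bar z^{|m|}$ for $m<0$, and let $A(u)$ be the Taylor coefficient of $Z$ in $u$. A function in the sector contains only monomials $z^\alpha\bar z^\beta$ with $\alpha-\beta\equiv p \pmod N$. If $|m|<N/2$, the only one of lowest degree is $Z$, so
\begin{equation}\label{core}
\psi=a(t)Z+O(r^{|m|+1}),\qquad a(t)=A(\psi(t)).
\end{equation}
The on-axis charge is therefore $m$ whenever $a(t)\ne0$. For $l\ne m$ we have $a(0)=0$, and the problem is to show that $a$ becomes and stays nonzero.

\subsection{Emission of the satellites}

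Define
\begin{align}
C_+&=-i\lambda\,\frac{(2i)^{l-p}\,l!}{(l-p+1)!\,p!}\,\bar\partial^{\,l-p}V(0),\label{Cp}\\
C_-&=-i\lambda\,\frac{(2i)^{l}}{(l+1)(N-p)!}\,\bar\partial^{\,l-p+N}V(0),\label{Cm}
\end{align}
and $M_1=r^l$, $M_2=t^{l-p+1}r^p$, $M_3=t^{l+1}r^{N-p}$.

\begin{lemma}\label{exp}
As $r+t\to0$ with $t>0$,
\begin{equation}\label{three}
\psi=z^l+C_+t^{l-p+1}z^p+C_-t^{l+1}\bar z^{N-p}+\rho,
\end{equation}
where $|\rho|+r|\nabla\rho|=o(M_1+M_2+M_3)$.
\end{lemma}

\pf With $W=\omega^2r^2/2+\lambda V$, Eq.~(\ref{GP}) reads
\[
\partial_t\psi=2i\partial_z\bar\partial\psi-i(W+g|\psi|^2)\psi .
\]
Call $\alpha+n$ the height of the Taylor monomial $z^\alpha\bar z^\beta t^n$. The equation determines the coefficients recursively in $n$. After integration in time, its first term preserves the height and annihilates $z^l$, while its second term raises the height by at least one. By induction, every monomial of $\psi$ other than $z^l$ has height at least $l+1$.

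Height $l+1$ arises in two ways. One is from the initial monomial $z^{l+1}\bar z$, which generates only terms of size $o(r^l)$. The other is from $z^l$ times a monomial of height zero in $W+g|\psi|^2$. Since $|\psi|^2$ has height at least $l\ge1$, these monomials are $W_D\bar z^D$ with $W_D=\lambda\bar\partial^DV(0)/D!$. Each of them generates
\[
-iW_D\sum_{j=0}^{\min(l,D)}\frac{(2i)^jt^{j+1}}{(j+1)!}\,
\frac{l!\,D!\,z^{l-j}\bar z^{D-j}}{(l-j)!\,(D-j)!}.
\]
The last terms for $D=l-p$ and $D=l-p+N$ give (\ref{Cp}) and (\ref{Cm}).

We now bound the monomials other than $z^l$, using $n\ge l+1-\alpha$.
\begin{itemize}
\item If $\alpha\ge l$, the monomial is $o(M_1)$.
\item If $p<\alpha<l$, it is at most $t^sM_1^sM_2^{1-s}$, with $s=(\alpha-p)/(l-p)\in(0,1)$.
\item If $\alpha=p<l$, it is $o(M_2)$ unless it is $t^{l-p+1}z^p$.
\item If $\alpha<p$, the sector condition gives $\beta\ge\alpha+N-p$. For $\alpha\ge1$ the monomial is then at most $r^\alpha M_2^sM_3^{1-s}$, with $s=\alpha/p$. For $\alpha=0$ it is $o(M_3)$ unless it is $t^{l+1}\bar z^{N-p}$.
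\end{itemize}
The same bounds hold after applying $r\nabla$.

Finally, the Taylor remainder of order $|m|+l+2$ lies in the sector, so its spatial derivatives of order below $|m|$ vanish on the axis. The remainder and $r$ times its gradient are thus $O(r^{|m|}(r+t)^{l+2})$. This is $o(r^l+t^{l+1}r^{|m|})$, and $t^{l+1}r^{|m|}\le M_2+M_3$. \epf

In particular, for $l\ne m$ the Taylor series of $a(t)$ starts with $C_+t^{l-p+1}$ if $m\ge0$ and with $C_-t^{l+1}$ if $m<0$. In both cases the coefficient is a nonzero multiple of $\lambda\bar\partial^{\,l-m}V(0)$.

\begin{theorem}\label{birth}
Assume that $C_+\ne0$ if $l>p$, and that $C_-\ne0$ if $p>N/2$. There is $\delta>0$ such that for $0<t<\delta$ the on-axis charge is $m$ and the region $0<r<\delta$ contains exactly $l-m$ zeros, all nondegenerate and of charge $+1$. As $t\to0$ they form at most two regular polygons.

(i) If $l>p$, there are $l-p$ vortices with
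\[
z^{l-p}\sim-C_+t^{l-p+1}.
\]

(ii) If $p>N/2$, there are $N$ vortices with
\[
\frac{z^p}{\bar z^{N-p}}\sim
\begin{cases}-C_-t^{p+1},& l=p,\\ -(C_-/C_+)\,t^{p},& l>p.\end{cases}
\]
\end{theorem}

\pf If $l=p$, then $M_2=o(M_1)$. If $p\le N/2$, then $M_3=o(M_2)$. In these cases the corresponding term of (\ref{three}) can be absorbed in $\rho$.

The remaining terms exchange dominance at the radii given by (i) and (ii). When both occur, these scale as $t^{1+1/(l-p)}$ and $t^{p/(2p-N)}$. The second is much smaller than the first, because
\[
\frac{p}{2p-N}>1+\frac1N\ge1+\frac1{l-p}.
\]
Outside fixed multiples of these radii a single term dominates, and there is no zero with $r>0$. The term that dominates near the axis has winding number $m$.

On each intermediate annulus the rescaled $\psi$ converges in $C^1$ to a binomial. This is $z^l+C_+z^p$ in case (i), and $cz^p+C_-\bar z^{N-p}$ with $c=1$ or $c=C_+$ in case (ii). The first has $l-p$ simple nonzero roots. The second has $N$ nonzero roots, at which the Jacobian is $[p^2-(N-p)^2]\,|c|^2r^{2p-2}>0$. Nondegenerate roots persist, without multiplying, under $C^1$ convergence. \epf

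\subsection{The selection rule at arbitrary times}

\begin{theorem}\label{main}
Let $|m|<N/2$ and $l\ne m$. Assume one of the following.

(a) $\bar\partial^{\,l-m}V(0)\ne0$ and $\lambda\ne0$.

(b) The harmonic $V_{l-m}(r)$ is not identically zero, and $\lambda$ lies outside a certain discrete set determined by $V$, $\omega$ and $\psi_0$.

(c) $V_n\le0$ for all $n\ne0$, $f>0$, $\lambda>0$, and $N$ is the largest order of rotational symmetry of $V$.

Then, for $g=0$ and for all but countably many $g>0$, the on-axis charge is $m$ at almost every $t>0$.
\end{theorem}

Condition (b) covers beams that do not reach the axis. Condition (c) covers cases in which the harmonic $l-m$ is absent, so that the conversion takes several scattering events.

We first record an analyticity property. Fix an even $k\ge N+4$ and let $X$ be the domain of $H_0^{k/2}$. This is the Sobolev space $W^{k,2}$, with the extra condition $r^ku\in L^2$ if $\omega>0$. It is an algebra on which $V$ and $A$ are bounded. The Duhamel form of (\ref{GP}) is a polynomial equation in the real Banach space $C([0,T];X)$. Its derivative is the identity plus a Volterra operator, and so is invertible. The analytic implicit function theorem then gives:

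\smallskip
(P) \emph{The solution is real analytic in any parameter on which $g$, the multiplier $\lambda V$ and $\psi_0\in X$ depend analytically.}
\smallskip

\noindent\emph{Proof of Theorem~\ref{main}. Step 1: reduction to a spectral measure.} Let $g=0$ and choose $c$ with $H+c\ge1$. Since $A(H+c)^{-k/2}$ is a bounded functional on $L^2$, the formula $\nu(B)=A(1_B(H)\psi_0)$ defines a finite complex measure, and
\[
e^{-ict}a(t)=\int e^{-it(E+c)}\,d\nu(E).
\]
This function is bounded and holomorphic for $\mathrm{Im}\,t<0$, and continuous up to the real axis. By the uniqueness theorem of F. and M. Riesz, such a function is either identically zero or nonzero at almost every real $t$. For $g=0$ it is thus enough to prove $\nu\ne0$. Under (a) this follows from Lemma~\ref{exp}.

\emph{Step 2: condition (b).} We use a sideways energy estimate, a standard device in one-dimensional inverse problems \cite{Symes}. The function $v(\tau)=\cos(\tau\sqrt{2H})\psi_0$ solves
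\[
v_{\tau\tau}=\Delta v-\omega^2r^2v-2\lambda Vv,
\]
and $\nu=0$ implies $A(v(\tau))=0$ for all $\tau$. The Duhamel series $v=v_0+\lambda v_1+\cdots$ converges in $X$ for all complex $\lambda$ and has smooth terms. If $A(v_1(\tau))\ne0$ for some $\tau$, the intensities with $\nu=0$ are zeros of a nonzero entire function, and so form a discrete set.

Suppose instead that $A(v_1(\tau))=0$ for all $\tau$. Write $v_0=z^lh(\tau,r)$, so that $h(0,r)=f(r)$. Write the $m$th angular component of $v_1$ as $Z\xi(\tau,r)$. Then $\xi$ is a smooth radial function with $\xi(0,r)=0$ and $\xi(\tau,0)=\xi_r(\tau,0)=0$. It satisfies
\[
\xi_{\tau\tau}=\xi_{rr}+\frac{1+2|m|}{r}\,\xi_r-\omega^2r^2\xi-2Sh,
\]
where $S(r)=r^{l-|m|}V_{m-l}(r)$. The function $Y=\xi_{\tau\tau}$ obeys the same equation with $h_{\tau\tau}$ in place of $h$, and $Y(0,r)=-2S(r)f(r)$.

Fix $R>0$. For $0\le r\le R$ put
\[
e(r)=\int_{|\tau|\le R+1-r}\left(|Y|^2+|Y_\tau|^2+|Y_r|^2\right)d\tau ,
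\]
so that $e(0)=0$. Differentiate in $r$ and substitute for $Y_{rr}$ from the equation. The terms with second derivatives integrate to the endpoint values of $2\,\mathrm{Re}(\bar Y_rY_\tau)$, and these are absorbed by the contribution of the shrinking interval. The singular term contributes $-2(1+2|m|)|Y_r|^2/r\le0$. Hence $e'\le C(e+|S|^2)$.

Since $f$ has no zeros, the one-dimensional Sobolev inequality gives
\[
|S(r)|^2\le C|Y(0,r)|^2\le C'e(r).
\]
By Gronwall's lemma $e=0$, so $S=0$ on $[0,R]$. As $R$ is arbitrary and $V_{m-l}=\overline{V_{l-m}}$, this contradicts (b).

\emph{Step 3: condition (c).} Call a function positive if all its angular Fourier components are nonnegative. Then $\psi_0$ is positive, and $A\ge0$ on positive functions. For a large constant $c$, multiplication by $c-V$ preserves positivity.

On the $j$th component divided by $r^{|j|}$, the operator $e^{-sH_0}$ acts as the heat semigroup of $H_0$ in dimension $2+2|j|$. It therefore makes any nonzero nonnegative component strictly positive, including its leading coefficient at $r=0$.

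All terms of the Dyson series of $e^{-s(H-\lambda c)}\psi_0$ in powers of $\lambda(c-V)$ are thus positive. The indices $n$ with $V_n\not\equiv0$ form a symmetric set that generates $N\mathbb Z$, so some term connects component $l$ to component $m$. It follows that $A(e^{-sH}\psi_0)>0$, and $\nu\ne0$.

\emph{Step 4: interactions.} Write $a=a(t;g)$, and call $t$ good if $a(t;0)\ne0$. Almost every $t$ is good. By (P), for good $t$ the function $a(t;\cdot)$ has finitely many zeros in each interval $[0,G]$.

Suppose that, for some $T$ and $\epsilon>0$, the set $\{t\le T:a(t;g)=0\}$ has measure at least $\epsilon$ for infinitely many $g\in[0,G]$. Choose a sequence of such values. The times that belong to infinitely many of the corresponding sets have measure at least $\epsilon$, so one of them is good. This is a contradiction. Letting $T$, $G$ and $1/\epsilon$ run through the integers leaves only countably many exceptional $g$. \epf

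\subsection{Long times}

We now remove the trap, so that radiation can escape.

\begin{theorem}\label{late}
Let $\omega=0$, and let $V$ be a Schwartz function with $V(x,-y)=V(x,y)$. Assume that zero is neither a resonance nor an eigenvalue of $H$. Assume also that in the sector $H$ has exactly one negative eigenvalue $E_0$, counted with multiplicity, and that its normalized eigenfunction satisfies $\langle\phi,\psi_0\rangle\ne0$. Then, for all sufficiently small $g\ge0$, the following hold.

(i) There is a family of stationary states $Q_\zeta$ such that $\psi(t)-Q_{\zeta(t)}\to0$ in $C^N_{\rm loc}$ as $t\to\infty$, with $\inf_t|\zeta(t)|>0$.

(ii) If $|m|<N/2$, then for every $R$ there is $T$ such that for all $t>T$ the on-axis charge is $m$ and $\psi(t)$ has no zero in $0<r\le R$.
\end{theorem}

Part (i) adapts the asymptotic stability method of Refs.~\cite{KZ,Miz}, which treat the vortex-free ground state, to a symmetry sector. The absence of off-axis zeros used in (ii) was established for mirror-symmetric Dirichlet problems in Ref.~\cite{HHN}. We include a short proof on the plane.

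\smallskip
\pf \emph{Stationary states.} Let $F(u)=|u|^2u$, $P=1-|\phi\rangle\langle\phi|$ and $\jx=(1+r^2)^{1/2}$. For $\mu$ near $E_0$, the operator $(H-\mu)^{-1}P$ is bounded on the sector functions with $\jx^4u\in W^{k,2}$. In this space the implicit function theorem solves
\[
Hu+\gamma F(u)=\mu u,\qquad\langle\phi,u\rangle=1,
\]
for small real $\gamma$. The solution is smooth in $\gamma$ and locally unique, with $u(\gamma)=\phi+O(\gamma)$. Pairing the equation with $u$ shows that $\mu$ is real.

Put $Q_\zeta=\zeta u(g|\zeta|^2)=\zeta\phi+q(\zeta)$. For $|\zeta|\le\|\psi_0\|_2$, both $q$ and its real derivative $Dq$ are $O(g)$ in the weighted space. Gauge covariance gives $Dq[i\zeta]=iq$.

\emph{Radiation.} Let $\zeta=\langle\phi,\psi\rangle$ and $\eta=\psi-Q_\zeta$, so that $P\eta=\eta$. With $B=F(Q_\zeta+\eta)-F(Q_\zeta)$, Eq.~(\ref{GP}) becomes
\begin{align}
i\dot\zeta&=\mu\zeta+g\langle\phi,B\rangle,\nonumber\\
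i\eta_t&=H\eta+gPB+ig\,Dq[i\langle\phi,B\rangle].\label{eta}
\end{align}

We use two linear estimates, valid when $|V|\le C\jx^{-4}$ and zero is regular:
\begin{align*}
\|e^{-itH}Pu\|_\infty&\le C|t|^{-1}\|u\|_1,\\
\|\varpi^{-1}e^{-itH}Pu\|_\infty&\le \frac{C\|\varpi u\|_1}{|t|\log^2|t|},\qquad |t|>2,
\end{align*}
where $u$ is in the sector and $\varpi=\log^2(2+r)$. They are proved in Refs.~\cite{Schlag} and \cite{EG}, respectively. The first gives the $L^4_tL^4_x$ Strichartz estimates. The second makes the $L^2$ operator norm of $\jx^{-2}e^{-itH}P\jx^{-2}$ integrable in time, which gives the weighted $L^2_tL^2_x$ estimates by $TT^*$ and Young's inequality. The mixed estimates follow from duality and the Christ-Kiselev lemma \cite{CK}. Derivatives are included by applying $(H+c)^{k/2}$ with $c$ large.

On any interval $[0,T]$, set
\[
\|\eta\|_*=\|\eta\|_{L^\infty W^{k,2}}+\|\eta\|_{L^4W^{k,4}}+\|\jx^{-2}\eta\|_{L^2W^{k,2}}.
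\]
For $i\eta_t=H\eta+P(G_1+G_2)$, the estimates above yield
\begin{multline*}
\|\eta\|_*\le C\big(\|\eta(0)\|_{W^{k,2}}+\|\jx^2G_1\|_{L^2W^{k,2}}\\
+\|G_2\|_{L^{4/3}W^{k,4/3}}\big),
\end{multline*}
with $C$ independent of $T$.

In (\ref{eta}) take $G_2=gF(\eta)$, and let $G_1$ be the rest. H\"older's inequality gives $\|G_2\|_{W^{k,4/3}}\le Cg\|\eta\|^3_{W^{k,4}}$. Each term of $G_1$ contains $\eta$ and a localized factor $Q_\zeta$ or $Dq$. Therefore
\[
\|\jx^2G_1\|_{W^{k,2}}\le Cg\,(1+\|\eta\|^2_{W^{k,2}})\,\|\jx^{-2}\eta\|_{W^{k,2}}.
\]
Thus $\|\eta\|_*\le C_0+Cg(\|\eta\|_*+\|\eta\|_*^3)$. For small $g$, continuity in $T$ bounds $\|\eta\|_*$ on $[0,\infty)$, uniformly in $g$.

The Duhamel terms are then $O(g)$, so $\|\eta(t)\|_2=\|\eta(0)\|_2+O(g)$. Conservation of $\|\psi\|_2^2=|\zeta|^2+\|q+\eta\|_2^2$ gives $|\zeta(t)|^2=|\zeta(0)|^2+O(g)$ for all $t$. Moreover, $\jx^{-2}\eta$ is square integrable in time with values in $W^{k-2,2}$, and its time derivative is bounded there by (\ref{eta}). It therefore tends to zero in $W^{k-2,2}\subset C^N$. This proves (i).

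\emph{Zeros of the stationary states.} The function $u=u(\gamma)$, $\gamma\ge0$, is an eigenfunction of $H+\gamma|u|^2$ with eigenvalue $\mu<0$. The second min-max level of this operator in the sector is nonnegative, so $u$ is its simple ground state there. If $m=0$, then $u$ has no zeros by the Perron-Frobenius theorem. By conjugation it remains to consider $0<m<N/2$.

Choose the phase of $\phi$ so that $\phi(x,-y)=\overline{\phi(x,y)}$. Local uniqueness gives the same property for $u$. Put $\kappa=\pi m/N<\pi/2$. Then $u$ is real on $\theta=0$, and $e^{-i\kappa}u$ is real on $\theta=\pi/N$.

Let $\chi$ be the $\pi$-periodic function that is the identity on $[0,\kappa]$ and decreases linearly to zero on $[\kappa,\pi]$. Its slope is at most one in modulus. On the wedge $0\le\theta\le\pi/N$, replace $\arg u$ by $\chi(\arg u)$, and extend the result to the plane by the symmetries. This preserves the modulus and the boundary conditions, and does not increase the kinetic energy. The new function is again a ground state, hence a constant multiple of $u$.

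We may therefore assume $0\le\arg u\le\kappa$ on the wedge. The real solution $\mathrm{Re}\,u$ is then nonnegative and nontrivial on $|\theta|<\pi/N$, so it is positive there by the strong maximum principle. Likewise $\mathrm{Re}(e^{-i\kappa}u)>0$ on $0<\theta<2\pi/N$. Thus $u\ne0$ for $r>0$, and its winding number is $2N\kappa/(2\pi)=m$.

By unique continuation $u$ vanishes to finite order at the origin, and its leading Taylor term is a harmonic polynomial. Since $2m\not\equiv0\pmod N$, this is a multiple of a single power of $z$ or $\bar z$. The winding number forces it to be $Z$, so $A(u)\ne0$.

By compactness in $\gamma$ and the lower bound on $|\zeta|$, we have $|Q_{\zeta(t)}|\ge c_Rr^{|m|}$ on $r\le R$. Since $\eta$ is in the sector, (i) gives $|\eta|\le o(1)\,r^{|m|}$ there. This proves (ii). \epf

\section{Applications}
\label{app}

\subsection{Practical configuration}
\label{conf}

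The setup of Ref.~\cite{PGF} has $\omega=0$ and
\begin{equation}\label{beams}
V=-\sum_{j=0}^{N-1}e^{-|z-z_j|^2/2w^2},\qquad f=e^{-r^2/w_0^2},
\end{equation}
with $z_j=de^{2\pi ij/N}$ and $d>0$. The beams are attractive for $\lambda>0$. For multiples $n$ and $D\ge0$ of $N$,
\begin{gather*}
V_n(r)=-Ne^{-(r^2+d^2)/2w^2}I_n(rd/w^2)<0,\\
\bar\partial^DV(0)=-\Gamma_D,\qquad\Gamma_D=Ne^{-d^2/2w^2}\Big(\frac{d}{2w^2}\Big)^{D},
\end{gather*}
where $I_n$ is the modified Bessel function and $r>0$. Theorems~\ref{birth} and \ref{main} therefore apply for every $\lambda\ne0$, with or without a trap. In the untrapped case more is true.

\begin{theorem}\label{ring}
Take (\ref{beams}) with $\omega=0$, and any $\lambda\ne0$ and $g\ge0$. Except at finitely many times in each bounded interval, the on-axis charge is $m$ if $|m|<N/2$, and is $\pm N/2$ if $m=N/2$.
\end{theorem}

\pf We use dilations to obtain analyticity in time, an idea familiar from Ref.~\cite{HK}. For $s>0$, the function $\psi_s(t,z)=s\psi(s^2t,sz)$ solves (\ref{GP}) with the same $g$, with potential $s^2\lambda V(sz)$, and with input $s\psi_0(sz)$. Written in the variables $sx$ and $sy$, these Gaussian expressions extend holomorphically to $|\arg s|<\pi/4$, with values in $X$.

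By (P), $A(\psi_s(1))=s^{1+|m|}a(s^2)$ is real analytic in $s$. Hence $a$ is real analytic on $t>0$. It is nonzero for small $t>0$ by Lemma~\ref{exp}. Its positive zeros thus have no finite accumulation point, and (\ref{core}) settles the case $|m|<N/2$.

If $m=N/2$, then $\psi=a_+z^m+a_-\bar z^m+O(r^{m+1})$. The same argument shows that $|a_+|^2-|a_-|^2$ is real analytic on $t>0$. It is positive for small $t>0$, because $a_-=O(t^{l+1})$, while $a_+\sim1$ if $l=p$ and $a_+\sim C_+t^{l-p+1}$ if $l>p$. Wherever it is nonzero, the charge is $N/2$ times its sign. \epf

The hypotheses of Theorem~\ref{late} can also be met by these beams. Let $\lambda>0$, and expand a ground state of the sector as $\sum_ju_j(r)e^{ij\theta}$. Replacing each $u_j$ by $|u_j|$ does not raise the energy, since $V_n<0$. The coupled radial equations then give $|u_j|>0$ for all $j\equiv l$ and $r>0$. Equality of the two energies forces all the $u_j$ to share one constant phase. The ground state is therefore simple, and $\langle\phi,\psi_0\rangle\ne0$.

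For $m\ne0$, the inequality $\int|u|^2/r^2\le\int|\nabla u|^2$ holds in the sector. It makes the form $\int|V||u|^2$ compact relative to $\frac12\int|\nabla u|^2$. The number of bound states equals the number of eigenvalues of this form above $1/\lambda$, and the largest eigenvalue is simple by the argument just given. So there is a nonempty interval of intensities with exactly one bound state in the sector. For $m=0$ this holds for all small $\lambda>0$ \cite{Simon}.

Zero fails to be regular only when $1/\lambda$ is an eigenvalue of a fixed compact operator (see the definition recalled in Ref.~\cite{EG}), which excludes a discrete set. For the remaining intensities in the interval, small $g$ and $|m|<N/2$, Theorems~\ref{late} and \ref{ring} combine. The rule then fails at only finitely many positive times in total, and every fixed disc is eventually free of satellites.

\subsection{Charge erasing}
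\label{erase}

If $N$ divides $l$, the vortex is erased at once. The field on the axis grows as $C_+t^{l+1}$, and $l$ unit vortices leave on a polygon of radius proportional to $t^{1+1/l}$.

The erasing example of Ref.~\cite{PGF}, $l=2$ and $N=4$, is of a different kind. By Theorem~\ref{ring}, the origin remains an isolated zero of charge $\pm2$ at all but isolated times. Erasing is here a property of the long-time limit.

Indeed, for $m=N/2$ the sector is invariant under complex conjugation. The ground state with positive components is then real and even in $\theta$, and so is $u(\gamma)$. Since it changes sign under rotation by $2\pi/N$, it vanishes on the rays halfway between neighboring beams. Under the hypotheses of Theorem~\ref{late}, the solution approaches this nodal pattern.

\subsection{Charge inversion}
\label{inv}

For $l=2$ and $N=3$, the central charge becomes $-1$ immediately. Three unit vortices emerge on a triangle of radius
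\[
r(t)\sim\tfrac43|\lambda|\Gamma_3\,t^3 .
\]
For $l=4$ and $N=5$, the central charge is again $-1$, and five unit vortices emerge on a pentagon of radius
\[
r(t)\sim\left(\tfrac{16}{5}|\lambda|\Gamma_5\right)^{1/3}t^{5/3}.
\]
Neither law involves $g$, $\omega$ or the width of the input. This accounts, at short times, for the insensitivity to interactions reported in Ref.~\cite{PGF}.

For $l=5$ and $N=3$ we obtain two triangles, with radii proportional to $t^{4/3}$ and $t^2$. This agrees with the two clusters found numerically in Ref.~\cite{Zac}, where $|l-m|/N$ clusters were inferred in general. Theorem~\ref{birth} shows that at birth there are at most two scales. For example, with $l=7$ and $N=3$ all six satellites start on a single hexagon of radius proportional to $t^{7/6}$.

\section{Conclusions and discussion}
\label{con}

We have shown that the matching condition (\ref{rule}) governs the topological charge itself in the nonlinear evolution, under explicit conditions on the potential. For the ring of Gaussian beams and $|m|<N/2$, it holds at all but isolated times for every nonzero intensity and every repulsive coupling. The emission law of Theorem~\ref{birth} gives exponents and prefactors that can be compared with simulations or experiments.

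Some limits remain. The symmetry is assumed to be exact, and Theorems~\ref{main} and \ref{ring} do not bound from below the size of the central core. We do not know whether exceptional nonzero intensities or exceptional couplings actually occur in Theorem~\ref{main}. Finally, the disappearance of the satellites is proved only at weak coupling and with one bound state in the sector. The long-time behavior with strong interactions or several bound states is left open.

\begin{thebibliography}{99}
\bibitem{NB} J. F. Nye and M. V. Berry, Proc. R. Soc. London A \textbf{336}, 165 (1974).
\bibitem{Lean} A. E. Leanhardt \emph{et al.}, Phys. Rev. Lett. \textbf{89}, 190403 (2002).
\bibitem{Trans} A. Ferrando \emph{et al.}, Phys. Rev. Lett. \textbf{95}, 123901 (2005).
\bibitem{PGF} V. M. P\'erez-Garc\'{\i}a, M. A. Garc\'{\i}a-March, and A. Ferrando, Phys. Rev. A \textbf{75}, 033618 (2007); arXiv:nlin/0611052.
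\bibitem{Stat} M. A. Garc\'{\i}a-March \emph{et al.}, Phys. Rev. A \textbf{79}, 053820 (2009); arXiv:0811.0156.
\bibitem{Zac} M. Zacar\'es, M. A. Garc\'{\i}a-March, J. Vijande, A. Ferrando, and E. Merino, Phys. Rev. A \textbf{80}, 043812 (2009); arXiv:0811.0667.
\bibitem{Comm} K. A. Commeford, M. A. Garc\'{\i}a-March, A. Ferrando, and L. D. Carr, Phys. Rev. A \textbf{86}, 023627 (2012); arXiv:1204.0727.
\bibitem{FG} A. Ferrando and M. A. Garc\'{\i}a-March, J. Opt. \textbf{18}, 064006 (2016).
\bibitem{Novoa} D. Novoa, I. J. Sola, M. A. Garc\'{\i}a-March, and A. Ferrando, Appl. Phys. B \textbf{116}, 779 (2014).
\bibitem{Carles} R. Carles, Commun. Math. Sci. \textbf{9}, 937 (2011); arXiv:0910.4893.
\bibitem{Symes} W. W. Symes, SIAM J. Math. Anal. \textbf{17}, 1400 (1986).
\bibitem{KZ} E. Kirr and A. Zarnescu, Commun. Math. Phys. \textbf{272}, 443 (2007).
\bibitem{Miz} T. Mizumachi, J. Math. Kyoto Univ. \textbf{47}, 599 (2007).
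\bibitem{HHN} B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and N. Nadirashvili, Geom. Funct. Anal. \textbf{12}, 989 (2002); B. Helffer, T. Hoffmann-Ostenhof, and N. Nadirashvili, Mosc. Math. J. \textbf{3}, 45 (2003).
\bibitem{Schlag} W. Schlag, Commun. Math. Phys. \textbf{257}, 87 (2005).
\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, Commun. Math. Phys. \textbf{319}, 791 (2013); arXiv:1202.0050.
\bibitem{CK} M. Christ and A. Kiselev, J. Funct. Anal. \textbf{179}, 409 (2001).
\bibitem{HK} N. Hayashi and K. Kato, Commun. Math. Phys. \textbf{184}, 273 (1997).
\bibitem{Simon} B. Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).
\end{thebibliography}

\end{document}
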